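\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Li}{\mathcal L}
\newcommand{\U}{\mathcal U}
\newcommand{\Rr}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathfrak X}
\newcommand{\co}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bV}{\mathbb V}
\newcommand{\tA}{\widetilde{\mathbb A}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tV}{\widetilde{\mathbb V}}
\newcommand{\vV}{\mathbf V}
\newcommand{\Ci}{\mathcal C^\infty}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\hP}{\widehat{\mathsf P}}
\newcommand{\so}{\mathfrak{so}}
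\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\title{The Existence of Deformed Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hawkins showed that a pseudo-Riemannian manifold can be deformed into a spectral triple, in the direction of a given Poisson field, only if the metric contravariant connection is flat. I find one more obstruction and prove that there are no others. A deformed spectral triple exists if and only if this connection is flat and its metacurvature is the contravariant derivative of a tensor, and in that case one exists to all orders. Nothing is assumed about compactness, signature, or the rank of the Poisson field. For divergence-free Poisson fields, flatness implies the new condition in dimensions up to $3$ and in no higher dimension.
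\end{abstract}

\maketitle

\section{Introduction}
By Kontsevich's theorem \cite{kon}, the algebra of functions on a manifold can be formally deformed in the direction of any Poisson field $\pi$. It is much harder to carry a metric along. Hawkins \cite{haw1} isolated a weak, algebraic notion of \emph{deformed spectral triple}. He proved that one can exist only if the contravariant connection $\D$ determined by $\pi$ and the metric has vanishing curvature,
\begin{equation}\label{flat}
K=0 .
\end{equation}
He also showed that integration can become a trace only if
\begin{equation}\label{div}
\nabla_j\pi^{ij}=0 .
\end{equation}
He pointed out that these conditions say nothing about obstructions of higher order.

In a sequel \cite{haw2}, Hawkins introduced a rank $5$ tensor $M$, the \emph{metacurvature}, which must vanish if differential forms of all degrees are to be deformed. On a compact Riemannian manifold, he proved that \eqref{flat}, \eqref{div} and $M=0$ force $\pi$ to be built locally from commuting Killing vectors. In that case he sketched a deformation generalizing that of Connes and Landi \cite{c-l}. Further solutions of these equations were found by Boucetta \cite{bou}. Boucetta and Saassai \cite{b-s} studied their local structure, and observed that for a certain class of connections $M$ is a contravariant derivative on the regular set of $\pi$. On the side of existence, Bursztyn and Waldmann \cite{b-w} deformed line bundles into bimodules to all orders, and Beggs and Majid \cite{b-m} constructed deformed Riemannian geometries to first order. As far as I know, no necessary and sufficient condition for a deformed spectral triple has been given.

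The main result here (Theorem~\ref{Main}) is such a condition. A deformed spectral triple exists if and only if \eqref{flat} holds and
\begin{equation}\label{exact}
M^{ijk}_{lm}=\D^iT^{jk}_{lm}\quad\text{for some tensor }T\in\Gamma(\M,S^2T\M\otimes\wedge^2T^*\M).
\end{equation}
Necessity is proved for Hawkins' definition, which involves only two orders of the deformation parameter. Sufficiency is proved to all orders, on any manifold and in any signature. There is a trace as well precisely when \eqref{div} holds. Condition \eqref{exact} is strictly weaker than $M=0$, and from dimension $4$ on it does not follow from \eqref{flat} and \eqref{div}.

The existence proof relies on the formality of Hochschild cochains as a homotopy Gerstenhaber algebra \cite{d-t-t}. That theorem does not directly turn flat connections into bimodules, because it need not respect the underlying associative structures (compare \cite{t-w}). Instead, I use \eqref{exact} to show that all the classical data come from an auxiliary algebra in which the obstruction groups vanish. The deformation is built there and then transported to the manifold.

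Section~\ref{Deformations} recalls the definitions. Section~\ref{Obstruction} derives \eqref{exact}, and Section~\ref{Frames} restates it on the frame bundle. Section~\ref{Auxiliary} constructs the auxiliary algebra, and Section~\ref{Bimodules} uses it to deform vector bundles. The main theorem is proved in Section~\ref{Metric}, and examples are in Section~\ref{Examples}.

\subsection{Notation}
$\M$ is a second countable smooth manifold of dimension $n$, with a Poisson field $\pi$ and a metric whose pairing on $1$-forms is $\langle\,\cdot\,,\cdot\,\rangle$. Functions, tensors and Lie algebroids are complexified, and a subscript $\mathrm c$ means compact support. As in \cite{haw1}, $\#\alpha=\pi(\alpha,\cdot\,)$, the Koszul bracket is $[\,\cdot\,,\cdot\,]_\pi$, and $[a,b]_-=ab-ba$.

$\X$ is the algebra of multivector fields, with the Schouten bracket and the differential $d=[\pi,\cdot\,]$. This is the cochain complex of the Lie algebroid $T^*\M$. If a bundle $V$ has a flat contravariant connection, then $\X(V)$ is the complex with coefficients in $V$. In homological formulas, Koszul signs are understood.

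\section{Deformations}\label{Deformations}
A \emph{Spin bundle} is a nonzero vector bundle $V$ with a map $c:T^*\M\to\End V$ such that $c(\alpha)c(\beta)+c(\beta)c(\alpha)=2\langle\alpha,\beta\rangle$. The bundle $\wedge^*T^*\M$ is always one. A \emph{Dirac-type operator} on $V$ satisfies $[D,f]_-=ic(df)$.

Let $\Bbbk$ be a commutative $\co$-algebra with a chosen element $\kappa$. A $\Bbbk$-module $N$ \emph{deforms} $N_0$ if $N/\kappa N\cong N_0$ and $N/\kappa^3N$ is free over $\co[\kappa]/\kappa^3$.

\begin{definition}[Hawkins \cite{haw1}]
A \emph{deformed spectral triple} consists of a $\Bbbk$-algebra $\bA$ deforming the algebra $\Ci_{\mathrm c}(\M)$, an $\bA$-bimodule $\bV$ deforming the bimodule $\Gamma_{\mathrm c}(\M,V)$ for some Spin bundle $V$, and a $\Bbbk$-linear operator $D$ on $\bV$, with these properties.
\begin{enumerate}
\item $D$ reduces modulo $\kappa$ to the Dirac-type operator on $V$.
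\item The operators $da:=-i[D,a]_-$, for $a\in\bA$, are right $\bA$-linear.
\item The bimodule $\Omega^1_D$ that they generate deforms $\Omega^1_{\mathrm c}(\M)$, and $d$ reduces to the gradient.
\end{enumerate}
\end{definition}

The Poisson field of $\bA$ is defined by $i[a,b]_-\equiv\kappa\{f,h\}\bmod\kappa^2$, where $a,b$ lift $f,h$. I will call a triple \emph{formal} if $\Bbbk=\co[[\kappa]]$, the algebra $\bA$ consists of the compactly supported series in $\Ci(\M)[[\kappa]]$ with a star product, and $\bV$ is torsion-free and $\kappa$-adically separated. This is what it means for a triple to exist to all orders.

\subsection{Contravariant Connections}
There is a unique contravariant connection $\D$ on $T^*\M$ that preserves the metric and is torsion-free, meaning $\D_\alpha\beta-\D_\beta\alpha=[\alpha,\beta]_\pi$. This is the \emph{metric contravariant connection}.

For a deformed spectral triple, the formula $i[a,\hat v]_-\equiv\kappa\,\D_{df}v\bmod\kappa^2$ defines flat contravariant connections on $V$ and on $T^*\M$. The map $c$ is parallel for them, and the one on $T^*\M$ is the metric contravariant connection \cite[Theorems 2, 5 and 7]{haw1}.

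\subsection{Metacurvature}
Suppose that $\D$ is flat. Call a symmetric $\co$-bilinear map $b:\Omega^1(\M)\times\Omega^1(\M)\to\Omega^2(\M)$ an \emph{admissible bracket} if
\begin{equation}\label{admissible}
b(f\alpha,\beta)=f\,b(\alpha,\beta)+\alpha\wedge\D_{df}\beta .
\end{equation}
Its \emph{defect} is
\[
M_b(df,\alpha,\beta):=\D_{df}\,b(\alpha,\beta)-b(\D_{df}\alpha,\beta)-b(\alpha,\D_{df}\beta).
\]
There is a unique admissible bracket with $b(df,dh)=d\D_{df}dh$, and the metacurvature $M$ is its defect \cite[Section 2]{haw2}.

Admissible brackets form an affine space over the sections $T$ of $S^2T\M\otimes\wedge^2T^*\M$, and $M_{b+T}=M_b+\D T$. So \eqref{exact} holds if and only if some admissible bracket has defect $0$. In that case I will say that $M$ is \emph{exact}.

\section{A Second Obstruction}\label{Obstruction}
A deformed spectral triple need not deform $2$-forms. However, its $1$-forms are operators, and so they have an anticommutator.

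\begin{thm}\label{Necessary}
If a deformed spectral triple exists, then the metacurvature is exact.
\end{thm}
\begin{proof}
Embed $\wedge^2T^*\M$ in $\End V$ by $\alpha\wedge\beta\mapsto\frac12[c(\alpha),c(\beta)]_-$. A Clifford product of $2$ or $4$ distinct members of an orthonormal coframe is traceless, because conjugation by one of the factors reverses its sign. So the trace form is nondegenerate on this subbundle, and the orthogonal projection $\pr:\End V\to\wedge^2T^*\M$ satisfies
\[
\pr(1)=0,\qquad \pr\bigl(c(\alpha)c(\beta)\bigr)=\alpha\wedge\beta .
\]
It is parallel because $c$ is.

Given $\alpha,\beta\in\Omega^1_{\mathrm c}(\M)$, choose lifts $\hat\alpha,\hat\beta\in\Omega_D^1$ and a lift $h\in\bA$ of $\langle\alpha,\beta\rangle$. The operator
\[
Y:=i(\hat\alpha\hat\beta+\hat\beta\hat\alpha-2h)
\]
is right linear and vanishes modulo $\kappa$. Hence $Y\equiv\kappa y\bmod\kappa^2$ for a section $y$ of $\End V$. Changing the lifts changes $y$ by a scalar function, so $b(\alpha,\beta):=\pr y$ is well defined and symmetric.

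Let $a\in\bA$ lift $f$. Replacing $\hat\alpha$ and $h$ by $a\hat\alpha$ and $ah$ replaces $Y$ by $aY-i[a,\hat\beta]_-\hat\alpha$. It therefore replaces $y$ by $fy-c(\D_{df}\beta)c(\alpha)$. This gives \eqref{admissible}. In particular, $b$ is local and extends to all $1$-forms.

To find the defect, I compute $i[a,Y]_-$ modulo $\kappa^3$ in two ways. First, write the commutators of $ia$ with $\hat\alpha$, $\hat\beta$, $h$ as $\kappa\hat\alpha'$, $\kappa\hat\beta'$, $\kappa h'$. Then $\hat\alpha'$ and $\hat\beta'$ lift $\D_{df}\alpha$ and $\D_{df}\beta$, and $h'$ lifts $\langle\D_{df}\alpha,\beta\rangle+\langle\alpha,\D_{df}\beta\rangle$. Therefore
\[
i[a,Y]_-=\kappa(Y_1+Y_2)\equiv\kappa^2(y_1+y_2),
\]
where $Y_1$ and $Y_2$ are the operators for suitable lifts of $(\D_{df}\alpha,\beta)$ and $(\alpha,\D_{df}\beta)$. Second, if $\hat v\in\bV$ lifts $v$, then right linearity gives
\[
i[a,Y]_-\hat v=i[a,Y\hat v]_--Y\bigl(i[a,\hat v]_-\bigr)\equiv\kappa^2\bigl(\D_{df}(yv)-y\,\D_{df}v\bigr).
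\]
Since $\bV/\kappa^3\bV$ is free, $\D_{df}y=y_1+y_2$. Applying $\pr$ shows that $M_b=0$.
\end{proof}

\section{The Frame Bundle}\label{Frames}
Let $G$ be a compact Lie group and $P\to\M$ a principal $G$-bundle. A \emph{lift} of $\pi$ is an invariant complex bivector field $\Pi$ on $P$ that projects to $\pi$. For $\alpha\in\Omega^1(\M)$, put $X_\alpha:=\Pi(\alpha,\cdot\,)$. Sections of an associated bundle are equivariant functions on $P$, and $\D_\alpha v:=X_\alpha v$ is a contravariant connection on that bundle.

\begin{definition}
A lift is \emph{quasi-Poisson} if $[\Pi,\Pi]$ is a vertical trivector, or equivalently if $\Li_{X_{df}}\Pi=0$ for all $f\in\Ci(\M)$.
\end{definition}

The name is borrowed from \cite{a-k}, but here the trivector need not come from a constant element of $\wedge^3\mathfrak g$. A quasi-Poisson lift satisfies $[X_{df},X_{dh}]=X_{d\{f,h\}}$, so its connections are flat.

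A compact group suffices even if the metric is indefinite. Split the real cotangent bundle orthogonally into positive and negative parts $E_\pm$. Let $P$ be the orthonormal frame bundle of the Euclidean bundle $E_+\oplus iE_-$, with $G=\mathrm O(n)$. If $\M$ has a spin structure, we may instead take the corresponding $\mathrm{Spin}(n)$-bundle. Then $T^*\M$, $\wedge^*T^*\M$ and (in the second case) the spinor bundle are associated to $P$, and $c$ comes from an equivariant map.

\begin{thm}\label{Lift}
The metric contravariant connection is induced by a quasi-Poisson lift to this bundle $P$ if and only if it is flat and its metacurvature is exact.
\end{thm}
\begin{proof}
In a local frame, $\D_\alpha=\#\alpha+\sum_A\alpha(Y_A)J_A$, with vector fields $Y_A$ and constant $J_A\in\so(n,\co)$. This is induced by $\pi+\sum_AY_A\wedge\xi_A$, where $\xi_A$ is the invariant vertical field that acts on sections as $J_A$. A partition of unity gives a global lift $\Pi$ inducing $\D$. The other such lifts are $\Pi+r$ with $r\in\Gamma(\M,\wedge^2\ad P)$.

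Put $m(df):=\Li_{X_{df}}\Pi$. This is tensorial, being a constant multiple of the contraction of $df$ with $[\Pi,\Pi]$. Its contraction with $dh$ is $[X_{df},X_{dh}]-X_{d\{f,h\}}$. So $\D$ is flat precisely when $m$ takes values in $\wedge^2\ad P$, which we now assume. Replacing $\Pi$ by $\Pi+r$ adds $\D r$ to $m$. Thus a quasi-Poisson lift exists if and only if $m=\D r$ for some $r$.

Regard the components $\alpha_a$ of a $1$-form as functions on $P$. Then
\[
b(\alpha,\beta):=\Pi(d\alpha_a,d\beta_c)\,e^a\wedge e^c
\]
is an admissible bracket. Its defect is $\jmath\circ m$, where
\[
\jmath:\wedge^2\so(n,\co)\to\Hom(S^2\co^n,\wedge^2\co^n),\qquad \jmath(r)(e^b,e^d)=r_{abcd}\,e^a\wedge e^c .
\]
If $\jmath(r)=0$, then $r_{abcd}$ is symmetric in $a,c$ and antisymmetric in $a,b$, so it is $0$. Hence $\jmath$ has an equivariant left inverse, and both maps are parallel. It follows that $m$ is a contravariant derivative if and only if $M_b$ is.
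\end{proof}

\section{An Auxiliary Algebra}\label{Auxiliary}
In this section and the next, $\Pi$ is a quasi-Poisson lift to any principal bundle with compact structure group $G$.

One expects the obstructions to deforming $V$ to lie in $H^2(\X(\End V))$, which is usually large. The purpose of this section is to replace $\X$ by an algebra for which such groups vanish.

A \emph{$\hP$-algebra} is a graded commutative algebra with graded symmetric multiderivations $\ell_j$ of arity $j\geq1$ and degree $3-2j$, such that $\ell=\sum\ell_j$ satisfies the $L_\infty$ relations $[\ell,\ell]=0$ (see \cite{mel}). I write $d$ for $\ell_1$. A differential Gerstenhaber algebra, such as $\X$, is the case in which $\ell_j=0$ for $j\geq3$.

\begin{thm}\label{Model}
There is a unital $\hP$-algebra $\U=\bigoplus_{k\geq0}\U_k$ in nonnegative degrees, whose operations add the \emph{weights} $k$, and a morphism $\rho:\U\to\X$. For each associated bundle $V$, there is a differential graded $\U_0$-module $\U_0(V)$. With $\U_k(V):=\U_0(V)\otimes_{\U_0}\U_k$, these have the following properties.
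\begin{enumerate}
\item[(a)] As a graded module, $\U_0(V)\cong e\,\U_0^{\oplus m}$ for an idempotent matrix $e$ of degree $0$. Also, $\U_0(V)\otimes_{\U_0}\X=\X(V)$. These constructions respect tensor products and duals.
\item[(b)] Every cocycle in $\X^k(V)$ is the image of a cocycle in $\U_k(V)$.
\item[(c)] $H^j(\U_k(V))=0$ for $k<j\leq2$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section.

\subsection{A Filtration}
Let $\mathrm{St}(p,q)$ be the Stiefel manifold of linear isometries $\R^p\to\R^q$, which is $(q-p-1)$-connected. Embed $G$ in some $\mathrm O(r)$. An isometric embedding of $P\times_G\R^r$ in a trivial bundle gives an equivariant map $u_0:P\to\mathrm{St}(r,l)$. Define
\[
Q:=\mathrm{St}(l,l+3),\qquad S:=\mathrm{St}(r,l+3),
\]
and let $u:P\times Q\to S$ be $u(p,q)=q\circ u_0(p)$. The group $G$ acts freely on the $2$-connected manifold $S$. It acts trivially on $Q$, and $u$ is equivariant. The map
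\[
\varphi:\M\times Q\to(P\times S)/G,\qquad [p,q]\mapsto[p,u(p,q)],
\]
is a fiber bundle whose fibers are compact and $2$-connected.

Let $A=T^*\M\times TQ$ be the product Lie algebroid over $\M\times Q$, and let $\Rr(V)$ be its cochain complex with coefficients in $V$. For trivial coefficients, $\Rr$ consists of the forms on $Q$ with values in $\X$. It is a differential Gerstenhaber algebra under the Schouten bracket, extended linearly over the forms on $Q$.

The fields $X_\alpha$ give an action of $T^*\M$ on $P$. Form the product of the action algebroid with $TS$, and let $A'$ be its quotient by $G$. The formula
\[
\Phi(\alpha,w):=\bigl(\alpha,u_*(X_\alpha+w)\bigr)
\]
defines a morphism of Lie algebroids $\Phi:A\to A'$ over $\varphi$. It is surjective on fibers, and its kernel is the tangent bundle to the fibers of $\varphi$. Let $A'_0\subset A'$ be the summand $T^*\M$, and let $A_0:=\Phi^{-1}(A'_0)$.

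The cochains that vanish on $A_0$ form a differential ideal $I\subset\Rr$. It is generated by the elements $\Phi^*\omega$, for invariant $1$-forms $\omega$ on $S$. With the convention $I^a=\Rr$ for $a\leq0$, put
\begin{align*}
\F_k(V)&:=\bigoplus_j\bigl(I^{j-k}\Rr(V)\bigr)^j,\\
W_k(V)&:=\{x\in\F_k(V)\mid dx\in\F_k(V)\}.
\end{align*}
Here the outer superscript $j$ denotes degree. The subcomplexes $W_k(V)$ are Deligne's \emph{d\'ecalage} of the filtration by powers of $I$. Note that $W_{-1}(V)=0$.

\begin{lem}\label{Vanishing}
$H^j(W_k(V))=0$ for $k<j\leq2$.
\end{lem}
\begin{proof}
Filter the cochain complex of $A'$ in the same way, using $A'_0$, and define $W'_k(V)$ accordingly. On the associated graded complexes, $\Phi^*$ is the pull-back from cochains of $A'_0$ to cochains of $A_0$, with coefficients pulled back by $\varphi$. This is an isomorphism on $H^0$ and $H^1$ (compare \cite[Theorem 2]{cra}). Indeed, if the cochains of $A_0$ are filtered by their degree along $A'_0$, then the first page is the de Rham cohomology along the fibers of $\varphi$, which are connected and simply connected.

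So $\Phi^*$ is an isomorphism on the rows $E_1^{*,0}$ and $E_1^{*,1}$ of the spectral sequences for the powers of $I$. The natural map $W_k/W_{k-1}\to E_1^{*,k}$ is a quasi-isomorphism \cite[1.3.4]{del}. Hence $W'_k(V)\to W_k(V)$ is a quasi-isomorphism for $k\leq1$.

The cochains of $A'$ form a double complex, namely the invariant forms on $S$ with values in the cochains of the action algebroid. Write its differential as $d_S+\partial$. An element lies in $W'_k(V)$ if its $\partial$-degree is at most $k$ and its part of $\partial$-degree $k$ is $\partial$-closed.

Let $h$ be the Hodge homotopy for an invariant metric on $S$. It anticommutes with $\partial$, so it preserves $W'_k(V)$. A cocycle $x\in W'_k(V)$ of degree $j$, with $k<j\leq2$, has components only in degrees $1$ and $2$ along $S$. There are no harmonic forms in these degrees, so $x=d(hx)$.
\end{proof}

\subsection{The Brackets}
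The Schouten bracket $\sigma$ on $\Rr$ need not respect this filtration. I will correct it by a gauge transformation, of the kind that occurs when the complement of a Dirac structure is changed \cite{roy,g-m-s}.

A section $\beta$ of $\wedge^2A$ defines a biderivation of $\Rr$ of degree $-2$. Then
\[
\ell^\beta:=\exp(\ad\beta)(d+\sigma)
\]
is another $\hP$-structure on $\Rr$. The series is finite in each arity, and it begins with $\ell^\beta_1=d$ and $\ell_2^\beta=\sigma+[\beta,d]$.

\begin{lem}\label{Brackets}
There is a $\beta$ such that the product and all the operations $\ell^\beta_j$ map $W_{k_1}\times\dots\times W_{k_j}$ into $W_{k_1+\dots+k_j}$.
\end{lem}
\begin{proof}
Consider the forms on $Q$ with values in multivector fields on $P$. The operator $\hat d=[\Pi,\cdot\,]+d_Q$ is a derivation of the product and the bracket, and $\hat d^2=\frac12[[\Pi,\Pi],\cdot\,]$. The invariant elements project to $\Rr$, compatibly with all of this structure.

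Pull back functions on $S$ by $u$. For $\omega=\sum f\,dh\in\Omega^1(S)$, put $\hat\omega:=\sum f\,\hat dh$. If $\omega$ is invariant, then $\hat\omega$ projects to $\Phi^*\omega$. For $h,h'\in\Ci(S)$,
\[
[\hat dh,\hat dh']=-\hat d\bigl(\Pi(dh,dh')\bigr)\pm[h,\hat d^2h'].
\]
The last term is a vertical vector, \emph{because $\Pi$ is quasi-Poisson}. Therefore, modulo vertical vectors and multiples of the elements $\hat dh$,
\[
[\hat\omega,\hat\omega']\equiv-\hat d\bigl(\Pi(u^*\omega,u^*\omega')\bigr).
\]
For invariant $\omega,\omega'$, let $x=\Phi^*\omega$ and $y=\Phi^*\omega'$. Projecting to $\Rr$ gives
\[
\sigma(x,y)\equiv\pm d\bigl(\Pi(u^*\omega,u^*\omega')\bigr)\mod I .
\]
Since $dx,dy\in I^2$, we also have $[\beta,d](x,y)\equiv\pm d\bigl(\beta(x,y)\bigr)$ modulo $I$. Both signs are fixed by conventions.

Now $\Pi(u^*\omega,u^*\omega')$ is an antisymmetric bilinear form on the annihilator of $A_0$, which is a subbundle of $A^*$. Extend it to $A^*$, and let $\beta$ be this extension with the sign that makes the two terms cancel. Then $\ell^\beta_2(I,I)\subset I$, and so $\ell_2^\beta$ lowers the power of $I$ by at most $1$.

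For $j\geq3$, the multiderivation $\ell^\beta_j$ lowers the power of $I$ by at most $j$, and it lowers degree by $2j-3\geq j$. So for all $j\geq2$, the operation $\ell_j^\beta$ respects the spaces $\F_k$, as does the product. The $L_\infty$ relations express $d\ell^\beta_j(x_1,\dots,x_j)$ through these same operations applied to the $x_i$ and $dx_i$. Hence the spaces $W_k$ are respected too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Model}]
Give $\Rr[t,dt]=\Rr\otimes\co[t,dt]$ the $\hP$-structure $\exp(\ad t\beta)(d+d_t+\sigma)$. Evaluation at $t=0$ is a morphism to $(\Rr,d+\sigma)$, and evaluation at $t=1$ is a morphism to $(\Rr,\ell^\beta)$. Define
\[
\U_k(V):=\{x\in\Rr(V)[t,dt]\;:\;x|_{t=1}\in W_k(V)\}.
\]
By Lemma~\ref{Brackets}, the external direct sum $\U=\bigoplus\U_k$ is a $\hP$-algebra. Let $\rho$ be evaluation at $t=0$ and at a chosen point of $Q$.

Let $V$ be associated to the representation $V_0$. The equivariant functions $S\to V_0$ form a finitely generated projective $\Ci(S/G)$-module $\Gamma_V$. They pull back to elements of $W_0(V)$, since their differentials lie in $I\Rr(V)$. The same holds for the dual bundle. Expanding in dual bases gives
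\[
\U_k(V)=\Gamma_V\otimes_{\Ci(S/G)}\U_k .
\]
This agrees with the definition of $\U_k(V)$ in the theorem, and it proves (a).

A cocycle in $\X^k(V)$, regarded as constant in $Q$ and $t$, lies in $\U_k(V)$. This proves (b). Evaluation at $t=1$ maps $\U_k(V)$ onto $W_k(V)$ with acyclic kernel, so (c) follows from Lemma~\ref{Vanishing}.
\end{proof}

\section{Bimodules}\label{Bimodules}
\subsection{Formality}
A \emph{brace algebra} is a differential graded associative algebra with operations $x\{y_1,\dots,y_j\}$ of degree $-j$ that make its bar construction into a differential bialgebra \cite{g-v}. The normalized Hochschild complex of an algebra is an example, with the cup product and insertion of cochains. So is a differential graded commutative algebra, with zero braces.

Let $\Br$ be the operad of brace algebras. Let $\Ger_\infty$ be the cobar construction of the Koszul dual cooperad $\Ger^\vee$ of the Gerstenhaber operad. I use the following known result.

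\begin{thm}[\cite{d-t-t,d-w}]\label{Formality}
There is a quasi-isomorphism of operads $\Ger_\infty\to\Br$, inducing the usual product and bracket on cohomology, with the following property. For every Poisson manifold, there is a unital star product algebra $\tA=\Ci(\M)[[\kappa]]$ quantizing $\pi$, and a $\co[[\kappa]]$-multilinear homotopy morphism of $\Ger_\infty$-algebras
\[
F:(\X[[\kappa]],\kappa d)\rightsquigarrow C .
\]
Here $C$ is the normalized, multidifferential Hochschild complex of $\tA$. Modulo $\kappa$, the first component of $F$ is the identity on functions and vector fields.
\end{thm}

For $\pi=0$, this is the theorem of Dolgushev, Tamarkin and Tsygan \cite{d-t-t} for smooth manifolds. The general form is obtained by twisting with the Maurer--Cartan element $\kappa\pi$. By Dolgushev and Willwacher \cite[Theorem 1.1, Corollary 1.2]{d-w}, the map of operads can be chosen in its homotopy class so that the twisted structure on the target is that of $C$. (Their braces operad acts on $C$ through its quasi-isomorphic quotient $\Br$.) Conventions for the Poisson field of a star product differ by a nonzero constant, which we absorb by rescaling $\kappa$ at the end.

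It is convenient to separate the differential from the brackets by a change of variable. Put
\[
\kappa=s^4,\qquad C_s:=C\otimes_{\co[[\kappa]]}\co[[s]].
\]
For a complex $N$, let $N\langle j\rangle$ denote $N[s]/s^j$ with the differential $s\,d$. To recover series in $\kappa$, assign a \emph{charge} in $\Z/4$: the variable $s$ has charge $1$, elements of degree $j$ in $\U$ or $\U_k(V)$ have charge $-j$, and $C$ has charge $0$.

\begin{lem}\label{Transfer}
There is a brace algebra $B=\bigoplus_{k\geq0}B_k$ over $\co[[s]]$, graded by weight and charge, which is complete and torsion-free in each weight and degree. It has charge-preserving morphisms of brace algebras
\[
\varepsilon:B/s^3\to\U\langle3\rangle,\qquad \psi:B\to C_s ,
\]
where $\U\langle3\rangle$ has zero braces. The map $\varepsilon$ preserves weight and is a quasi-isomorphism modulo $s$. For $x\in B$ of degree $j=0$ or $1$,
\begin{equation}\label{leading}
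\psi(x)\equiv s^{3j}\rho\varepsilon(x)\mod s^{3j+1}.
\end{equation}
\end{lem}
\begin{proof}
Let $\U_s$ be $\U[s]$ with the operations $s^{2j-1}\ell_j$. This is a $\hP$-algebra, and its operations preserve charge. The formula $\rho_s(x):=s^{3\deg x}\rho(x)$ defines a charge-preserving morphism from $\U_s$ to $(\X[[s]],s^4d)$.

The operad $\hP$ maps onto $\Ger$ by a quasi-isomorphism, since it is obtained by resolving the Lie factor of $\Ger$. So the map from the cofibrant operad $\Ger_\infty$ to $\Ger$ lifts to $\hP$. This makes $\U_s$ a $\Ger_\infty$-algebra, and $F\rho_s$ a homotopy morphism from $\U_s$ to $C_s$.

Let $B$ be the cobar construction, in brace algebras, of the bar construction of $\U_s$ \cite[Section 11.3]{l-v}. That is,
\[
B=\Br\circ\Ger^\vee\circ\U_s ,
\]
formed over $\co[s]$ and then completed. Homotopy morphisms from $\U_s$ to a complete brace algebra correspond to strict morphisms from $B$. Let $\psi$ correspond to $F\rho_s$.

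Modulo $s^3$, all the brackets vanish and $\U_s$ becomes the commutative algebra $\U\langle3\rangle$. Its $\Ger_\infty$-structure is the one given by zero braces, because every generator of $\Ger_\infty$ other than the product has negative degree and so maps to $0$ in the commutative operad. Let $\varepsilon$ correspond to the identity map. The complex $\Br\circ\Ger^\vee$ is acyclic in arities above $1$, because $\Ger$ is Koszul. Filtering by the number of factors from $\U$ therefore shows that the inclusion $\U\langle1\rangle\subset B/s$ is a quasi-isomorphism. The map $\varepsilon$ is a left inverse to it.

Finally, $B$ is topologically spanned by terms $o(x_1,\dots,x_p)$ with $o\in\Br\circ\Ger^\vee$ of degree at most $0$. Let such a term have degree $j$. If $\deg o<0$, then $\varepsilon$ kills it, and $\psi$ maps it into $s^{3j+3}C_s$ because $\sum\deg x_i>j$. If $\deg o=0$, then $o$ is a product, and $\psi$ maps the term to the cup product of the elements $F_1\rho_s(x_i)$. This gives \eqref{leading}.
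\end{proof}

\subsection{Twisted Complexes}
Adjoin a unit to $B_0$, with every nontrivial brace involving it equal to $0$, and call the result $B_0^+$. Similarly, let $\U_0^+$ be $\U_0$ with a new unit adjoined. The maps $\varepsilon$, $\rho$ and $\psi$ extend unitally. Tensor products over $\co[[s]]$ are completed.

A \emph{twisted complex} is a right module $X=\vV\otimes B_0^+$ with a differential $d+\gamma$ of the following kind. The graded vector space $\vV$ has charge $0$, vanishes in positive degrees, and is finite dimensional in each degree. The matrix $\gamma$ has degree $1$ and charge $0$, each of its columns is finite modulo any power of $s$, and
\begin{equation}\label{MC}
d\gamma+\gamma^2=0 .
\end{equation}
Modulo $s$, it is required to strictly raise the degree in $\vV$. Thus $X/s$ is semifree, and both $\Hom$ out of it and tensor product with it preserve quasi-isomorphisms.

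\begin{definition}
A \emph{model} of an associated bundle $V$ is a twisted complex $X$ with a charge-preserving morphism of differential modules $\eta:X/s^2\to\U_0(V)\langle2\rangle$. Modulo $s$, this must induce a homotopy equivalence of $\U_0^+$-modules
\[
(\vV\otimes\U_0^+,\varepsilon\gamma)\to\U_0(V)\langle1\rangle .
\]
\end{definition}

In particular, $\eta$ is a quasi-isomorphism modulo $s$.

Twisted complexes have a tensor product. A solution of \eqref{MC} makes $\vV$ a differential comodule over the bar construction of $B_0^+$, with coaction $\sum_j[\gamma|\cdots|\gamma]$. The bar construction is a bialgebra, so two such comodules can be tensored. The result, $X\boxtimes X'$, is built on $\vV\otimes\vV'$ with the matrix
\begin{equation}\label{product}
\gamma+\gamma'+\sum_{j\geq1}\gamma'\{\underbrace{\gamma,\dots,\gamma}_j\}.
\end{equation}
On any basis vector and modulo any power of $s$, these sums are finite, because $\gamma\bmod s$ raises degree and $\vV$ is bounded above. The map $\varepsilon$ kills braces, so it takes \eqref{product} to the ordinary tensor product. Hence, if $X$ and $X'$ are models of $V$ and $V'$, then $X\boxtimes X'$ is a model of $V\otimes V'$.

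\begin{lem}\label{Lifting}
Every associated bundle has a model. If $X$ and $X'$ are models of $V$ and $V'$, then the following hold.
\begin{enumerate}
\item For every parallel map $c:V\to V'$, there is a morphism of differential modules $\hat c:X\to X'$, of charge $0$, such that $\rho\eta'\hat c\equiv c\,\rho\eta$ on $\vV^0$ modulo $s$.
\item For every cocycle $\theta\in\X^1(V)$, there is a cocycle $\hat\theta\in X\otimes_{B_0^+}B_1$, of degree $1$ and charge $-1$, such that $\rho(\eta\otimes\varepsilon)\hat\theta\equiv\theta$ modulo $s$.
\end{enumerate}
\end{lem}
\begin{proof}
All the maps involved preserve charge, so every choice below can be made homogeneous in charge. I will use this observation:
\begin{equation}\label{killed}
H^j(N)=0\quad\Longrightarrow\quad s\cdot H^j(N\langle2\rangle)=0 .
\end{equation}
Indeed, if $x_0+sx_1$ is a cocycle, then $x_0=dy$ for some $y$, and so $s(x_0+sx_1)=(s\,d)y$.

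For two models, consider the maps
\begin{equation}\label{compare}
\begin{split}
\Hom(X,X')/s^2&\longrightarrow\Hom\bigl(X,\U_0(V')\langle2\rangle\bigr)\\
&\longleftarrow\U_0\bigl(\Hom(V,V')\bigr)\langle2\rangle
\end{split}
\end{equation}
given by $\eta'$ and $\eta$. Modulo $s$, the first is a quasi-isomorphism because $X/s$ is semifree, and the second is one by the definition of a model. Hence both are quasi-isomorphisms. This argument only needs \eqref{MC} modulo $s^2$.

\emph{A model modulo $s$.} By Theorem~\ref{Model}(a), there is a split resolution
\[
\cdots\xrightarrow{\;e\;}(\U_0^+)^{\oplus m}\xrightarrow{1-e}(\U_0^+)^{\oplus m}\xrightarrow{\;e\;}\U_0(V).
\]
Let $\vV^j=\co^m$ for $j\leq0$, and lift the matrices $e$ and $1-e$ to cocycles over $B_0^+/s$. The product of two consecutive lifts is a coboundary, which provides the entries of $\gamma$ of degree $-1$. The obstructions to choosing the remaining entries lie in the cohomology of $B_0^+/s$ in negative degrees, and this is $0$. Let $\eta$ be given by $e$ on $\vV^0$.

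\emph{A model modulo $s^3$.} Suppose that $\gamma$ and $\eta$ have been constructed modulo $s^j$, where $j=1$ or $2$. Extend them arbitrarily modulo $s^{j+1}$, with $\eta$ taking values in $\U_0(V)\langle j+1\rangle$. The square of the differential on the mapping cone of $\eta$ is $s^j$ times a closed map from $X/s$ to the cone modulo $s$. The source is semifree and the target is acyclic, so this map has a primitive. Subtracting $s^j$ times the primitive corrects both $\gamma$ and $\eta$.

\emph{A model to all orders.} Suppose that $d\gamma+\gamma^2=s^jz$ with $j\geq3$, and write $d_\gamma=d+[\gamma,\cdot\,]$. The Bianchi identity gives $d_\gamma z=0$. We have $H^2(\U_0(\End V))=0$. So by \eqref{killed} and \eqref{compare}, there is a $y$ of degree $1$ with $sz\equiv d_\gamma y\bmod s^2$. Replacing $\gamma$ by $\gamma-s^{j-1}y$ changes the left side of \eqref{MC} to
\[
s^{j-1}(sz-d_\gamma y)+s^{2j-2}y^2\equiv0\mod s^{j+1}.
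\]
This process converges, and it leaves $\gamma$ unchanged modulo $s^2$.

\emph{Proof of (1).} By Theorem~\ref{Model}(b), $c$ lifts to a cocycle $\tilde c$ in $\U_0(\Hom(V,V'))$. By \eqref{compare}, there is a map $\hat c$ such that, modulo $s^2$, it is closed and $\eta'\hat c-\tilde c\,\eta$ is a coboundary. Modulo $s$, such a coboundary vanishes on $\vV^0$.

Suppose that $d\hat c=s^jz$ with $j\geq2$. Then $z$ is closed. Since $H^1(\U_0(\Hom(V,V')))=0$, we have $sz\equiv dy\bmod s^2$ for some $y$, and $\hat c-s^{j-1}y$ is closed modulo $s^{j+1}$. This converges without changing $\hat c$ modulo $s$.

\emph{Proof of (2).} The map $\eta\otimes\varepsilon:(X\otimes_{B_0^+}B_1)/s^2\to\U_1(V)\langle2\rangle$ is a quasi-isomorphism, again because it is one modulo $s$. By Theorem~\ref{Model}, $\theta$ lifts to a cocycle in $\U_1(V)$, and $H^2(\U_1(V))=0$. The same successive correction now applies.
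\end{proof}

\subsection{Realization}
It remains to apply $\psi$. Call an $\tA$-bimodule $\tV$ a \emph{local deformation} of $V$ if it has two properties. First, it is complete and torsion-free, and it reduces modulo $\kappa$ to the bimodule $\Gamma(\M,V)$. Second, it is a quotient of the right module $\tA^{\oplus m}$, on which $a\in\tA$ acts from the left by a matrix $\lambda(a)$, where $\lambda$ is a series of differential operators and $\lambda(1)=1$.

\begin{thm}\label{Bundles}
Let $\Pi$ be a quasi-Poisson lift of $\pi$, and let $\tA$ be as in Theorem~\ref{Formality}. The associated bundles have local deformations with the following properties.
\begin{enumerate}
\item Every parallel map $V\otimes V'\to V''$ is the reduction of a bimodule map $\tV\otimes_{\tA}\tV'\to\tV''$.
\item Every cocycle in $\X^1(V)$ is the reduction of a derivation $\tA\to\tV$ given by a series of differential operators.
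\end{enumerate}
\end{thm}
\begin{proof}
Let $X$ be a model of $V$. The matrix $\psi\gamma$ has charge $0$, so its entries lie in $C$. Let $\gamma_j$ be the part consisting of $j$-cochains, which maps $\vV^p$ to $\vV^{p+1-j}$. Put $\lambda(a):=a+\gamma_1(a)$. In arities $0$, $1$ and $2$, equation \eqref{MC} says that
\begin{itemize}
\item $\gamma_0$ is a differential on the right module $\vV\otimes\tA$;
\item each $\lambda(a)$ is a chain map;
\item $\gamma_2(a,b)$ is a homotopy between $\lambda(a)\lambda(b)$ and $\lambda(ab)$.
\end{itemize}
So the cokernel $|X|$ of $\gamma_0:\vV^{-1}\otimes\tA\to\vV^0\otimes\tA$ is an $\tA$-bimodule. Because cochains are normalized, $\lambda(1)=1$.

By \eqref{leading}, $\gamma_1\equiv0$ and $\gamma_0\equiv\rho\varepsilon\gamma$ modulo $s$. Thus the complex $\vV\otimes\tA$ reduces modulo $\kappa$ to a resolution of $\Gamma(\M,V)$. Lifting a contraction splits this complex, over $\co[[\kappa]]$, into $|X|$ and a contractible complex. Hence $\tV:=|X|$ is a local deformation of $V$.

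Next, $|X\boxtimes X'|=|X|\otimes_{\tA}|X'|$. To see this, read off the components of \eqref{product} that land in $\vV^0\otimes\vV'^0$. The $0$-cochains are $\gamma'_0$ on $\vV^0\otimes\vV'^{-1}$, and $\lambda'$ applied to the entries of $\gamma_0$ on $\vV^{-1}\otimes\vV'^0$. So $|X\boxtimes X'|$ is the cokernel of $\gamma_0:\vV^{-1}\otimes|X'|\to\vV^0\otimes|X'|$, as required. The $1$-cochains are $\gamma_1+\gamma_1'+\gamma_1'\circ\gamma_1$. So $a$ acts by $\lambda'$ applied to the entries of $\lambda(a)$, which is the left action on the tensor product.

For a morphism $\hat c$ of twisted complexes of charge $0$, the $0$-cochains of $\psi\hat c$ form a chain map. The $1$-cochains show that it commutes with the left actions up to homotopy. It therefore induces a map of bimodules. Apply this to the morphism $X\boxtimes X'\to X''$ from Lemma~\ref{Lifting}(1). By \eqref{leading}, the result has the required reduction.

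Finally, take $\hat\theta$ from Lemma~\ref{Lifting}(2). It has charge $3$, so $\psi\hat\theta=s^3\vartheta$, where $\vartheta$ is a cocycle with components $\vartheta_j\in\vV^{1-j}\otimes C^j$. In arity $2$, the cocycle condition says that
\[
\lambda(a)\vartheta_1(b)-\vartheta_1(ab)+\vartheta_1(a)b
\]
is in the image of $\gamma_0$. So $\vartheta_1$ induces a derivation $\tA\to\tV$. By \eqref{leading}, it reduces to $\theta$.
\end{proof}

\section{Metric Structure}\label{Metric}
\begin{thm}\label{Main}
For a (pseudo)Riemannian manifold $\M$ with a Poisson field $\pi$, the following are equivalent.
\begin{enumerate}
\item There is a deformed spectral triple with Poisson field $\pi$.
\item The metric contravariant connection is flat and its metacurvature is exact.
\item There is a formal deformed spectral triple with Poisson field $\pi$.
\end{enumerate}
In (3), one may prescribe any Dirac-type operator on $\wedge^*T^*\M$, or on the spinor bundle if $\M$ has a spin structure.
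\end{thm}
\begin{proof}
Clearly (3) implies (1). Hawkins' theorem and Theorem~\ref{Necessary} show that (1) implies (2).

Assume (2), and let $V$ be one of the stated Spin bundles. Theorem~\ref{Lift} gives a quasi-Poisson lift, so Theorem~\ref{Bundles} gives local deformations $\tE$ of $T^*\M$ and $\tV$ of $V$. The Clifford action is equivariant, and hence parallel. It lifts to a bimodule map
\[
c:\tE\otimes_{\tA}\tV\to\tV .
\]
The coboundary of the identity tensor in $\X^1(T^*\M)$ is the torsion, which vanishes. So the gradient lifts to a derivation $d:\tA\to\tE$.

The left module $\tV$ is complete and torsion-free, and its reduction is finitely generated and projective. Since idempotents lift, $\tV$ is itself finitely generated and projective. Choose elements $v_\mu$ and left linear maps $\phi_\mu:\tV\to\tA$ such that $v=\sum\phi_\mu(v)v_\mu$. For any elements $z_\mu\in\tV$, the operator
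\[
Dv:=\sum_\mu\Bigl(i\,c\bigl(d\phi_\mu(v)\bigr)v_\mu+\phi_\mu(v)z_\mu\Bigr)
\]
satisfies $[D,a]_-=i\,c(da)$, and this is right linear. With $z_\mu=0$, the prescribed Dirac-type operator exceeds the reduction of $D$ by a bundle endomorphism $z$. Choosing $z_\mu$ to lift $z(v_\mu)$ removes the difference.

Now restrict to compact supports. Let $\bA\subset\tA$ consist of the compactly supported series, and let $\bV$ be the image of $\bA^{\oplus m}$ in $\tV$. By locality, $\bV=\bA\tV=\tV\bA$, and each $v\in\bV$ satisfies $\chi v=v$ for some cutoff function $\chi$. So $\bV\cap\kappa\tV=\kappa\bV$, and $\bV$ deforms $\Gamma_{\mathrm c}(\M,V)$. In the same way, we obtain $\bE\subset\tE$ deforming $\Omega^1_{\mathrm c}(\M)$. Since $d\bA\subset\bE=\bA\tE$, the operator $D$ preserves $\bV$.

It remains to identify $\Omega^1_D$. The action of $\bE$ on $\bV$ is faithful, because it is faithful modulo $\kappa$ and both modules are torsion-free and separated. Let $x^1,\dots,x^N$ embed $\M$ in $\R^N$. The elements $dx^j$ generate the left module $\tE$ modulo $\kappa$, so they generate it by completeness. Hence $\bE=\sum\bA\,dx^j$. For $a\in\bA$, locality gives $a\,dx^j=a\,d(\chi x^j)$ whenever $\chi=1$ near the support of $a$. Thus $d\bA$ generates $\bE$, and $\Omega^1_D\cong\bE$.
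\end{proof}

\subsection{Integration}
The proof works for any algebra $\tA$ as in Theorem~\ref{Formality}. To add a trace, I need two further published results, which are not used elsewhere.

First, Willwacher showed that Kontsevich's $L_\infty$-morphism extends to a $\Ger_\infty$-morphism \cite[Theorem 2]{wil}; the passage from $\R^n$ to manifolds is outlined in the same paper. So $\tA$ may be taken to be the star product with Kontsevich class $\kappa\pi$. Second, for that star product, Dolgushev identified the traces on compactly supported series with the continuous functionals that vanish on Poisson brackets \cite[Corollary 2]{dol}. This identification is the identity modulo $\kappa$.

\begin{cor}\label{Trace}
A deformed spectral triple with a trace that deforms the metric integral exists if and only if \eqref{flat}, \eqref{div} and \eqref{exact} hold. It can then be chosen to be formal.
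\end{cor}
\begin{proof}
Necessity follows from Theorem~\ref{Main} and \cite[Theorem 1]{haw1}. Conversely, \eqref{div} says that the integral vanishes on Poisson brackets of compactly supported functions. It therefore deforms to a trace on the algebra just described, and the proof of Theorem~\ref{Main} applies to that algebra.
\end{proof}

\section{Examples and Counterexamples}\label{Examples}
\subsection{Symplectic Manifolds}
If $\pi$ is inverse to a symplectic form $\omega$ and $\D$ is flat, then $M^{ijk}_{lm}=\D^i\D^j\D^k\omega_{lm}$ by \cite[Theorem 2.4]{haw2}. This is exact, so flatness alone is sufficient.

For example, on the $4$-torus take a nonconstant periodic real function $h$, and put
\[
\pi=\partial_1\wedge\partial_2+\partial_3\wedge\partial_4+h(x^1)\,\partial_2\wedge\partial_4,\qquad g^{ij}=\sum_k\pi^{ik}\pi^{jk}.
\]
Then $\#$ is an isometric isomorphism of Lie algebroids onto the tangent bundle of the flat torus, so $\D$ is flat. The volume form is the standard one, and \eqref{div} holds. By the same theorem of Hawkins, $M\neq0$, because $\pi$ is not quadratic in the flat coordinates. So the condition $M=0$ is not necessary for a deformed spectral triple, even on a compact Riemannian manifold.

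\subsection{Low Dimensions}
\begin{thm}\label{Low}
Suppose that $\D$ is flat. If $n\leq2$, or if $n=3$ and \eqref{div} holds, then there is a formal deformed spectral triple.
\end{thm}
\begin{proof}
Let $\Pi$ and $m$ be as in the proof of Theorem~\ref{Lift}. If $n\leq2$, then $\wedge^2\so(n)=0$, and so $m=0$.

Let $n=3$. Give $P$ the product of the metric density and Haar measure, and let $\Delta$ be the divergence operator on multivector fields. An invariant vector field on $P$ has the same divergence as its projection. So \eqref{div} implies that every $X_{df}$ is divergence-free. It follows that $\Delta\Pi$ is vertical, and that $\Li_{X_{df}}$ commutes with $\Delta$. Therefore
\[
\Delta\bigl(m(df)\bigr)=\D_{df}(\Delta\Pi).
\]
On sections of $\wedge^2\ad P$, we have $\Delta(\xi\wedge\xi')=\pm[\xi,\xi']$. The bracket $\wedge^2\so(3)\to\so(3)$ is an equivariant isomorphism, so $m$ is a contravariant derivative.
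\end{proof}

\subsection{Four Dimensions and Above}
\begin{thm}\label{Counter}
For every $n\geq4$ and every signature, there are a metric and a Poisson field of constant rank $2$ that satisfy \eqref{flat} and \eqref{div}, but admit no deformed spectral triple on any nonempty open set.
\end{thm}
\begin{proof}
Use coordinates $x,y>0$ and $u,v,z^5,\dots,z^n\in\R$. Let $\pi=(xy)^{-1}\partial_x\wedge\partial_y$. Declare the coframe
\[
\alpha_1=-xy\,dy,\quad \alpha_2=xy\,dx,\quad \beta_1=\frac{du}{x},\quad \beta_2=\frac{e^u\,dv}{y},\quad dz^5,\ \dots,\ dz^n
\]
to be orthonormal, with any signs. The contraction of $\pi$ with the volume form is $\pm e^u\,du\wedge dv\wedge dz^5\wedge\dots\wedge dz^n$. This is closed, so \eqref{div} holds.

We have $\#\alpha_1=\partial_x$ and $\#\alpha_2=\partial_y$. The only nonzero Koszul brackets in the coframe are
\[
[\alpha_1,\beta_1]_\pi=-\beta_1/x,\qquad[\alpha_2,\beta_2]_\pi=-\beta_2/y .
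\]
Let $J_i$ be the skew endomorphism that takes $\alpha_i$ to $\beta_i$ and vanishes on the orthogonal complement of these two forms. Let $Y_1=\partial_u$ and $Y_2=e^{-u}\partial_v$. On components in this coframe,
\[
\D_\sigma=\#\sigma+\sigma(Y_1)J_1+\sigma(Y_2)J_2
\]
is metric and torsion-free, so it is the metric contravariant connection.

This connection is induced by the lift $\Pi=\pi+Y_1\wedge\xi_1+Y_2\wedge\xi_2$. The fields $Y_i$ preserve $\pi$, and $[J_1,J_2]=0$. Therefore
\[
m(df)=\Li_{X_{df}}\Pi=[Y_1,Y_2](f)\,\xi_1\wedge\xi_2=-Y_2(f)\,\xi_1\wedge\xi_2 .
\]
This is vertical, so $\D$ is flat.

Suppose that $m=\D r$ on some open set. The section $J_1\wedge J_2$ is parallel and has nonzero norm. Taking the component along it gives a function $h$ with $-Y_2(f)=\{f,h\}$ for all $f$. For $f=v$, the left side is $-e^{-u}$ and the right side is $0$. So $M$ is not exact on that set, and Theorem~\ref{Necessary} applies.
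\end{proof}

\section{Conclusions}
The existence of a deformed spectral triple is decided at second order in $\kappa$. There are two obstructions, the curvature of $\D$ and the class of its metacurvature modulo contravariant derivatives, and nothing further appears at higher order. In particular, the three conditions of \cite{haw2} are sufficient without compactness or positivity of the metric. The two conditions of \cite{haw1} are sufficient in general exactly when $n\leq3$.

These results concern the algebraic notion of spectral triple in \cite{haw1}. I have not constructed an involution or a real structure, and I make no claim that the series converge. The metrics of Theorem~\ref{Counter} are on noncompact manifolds. I do not know whether \eqref{flat} implies \eqref{exact} on a compact Riemannian manifold.

\begin{thebibliography}{99}
\bibitem{a-k} A.~Alekseev, Y.~Kosmann-Schwarzbach, \emph{Manin pairs and moment maps}, J. Differential Geom. \textbf{56} (2000).
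\bibitem{b-m} E.~J. Beggs, S.~Majid, \emph{Semiquantisation functor and Poisson-Riemannian geometry, I}, arXiv:1403.4231.
\bibitem{bou} M.~Boucetta, \emph{Solutions of the classical Yang-Baxter equation and noncommutative deformations}, Lett. Math. Phys. \textbf{83} (2008); arXiv:math/0511500.
\bibitem{b-s} M.~Boucetta, Z.~Saassai, \emph{On the local structure of noncommutative deformations}, J. Geom. Phys. \textbf{82} (2014); arXiv:1401.0477.
\bibitem{b-w} H.~Bursztyn, S.~Waldmann, \emph{Bimodule deformations, Picard groups and contravariant connections}, $K$-Theory \textbf{31} (2004); arXiv:math/0207255.
\bibitem{c-l} A.~Connes, G.~Landi, \emph{Noncommutative manifolds, the instanton algebra and isospectral deformations}, Comm. Math. Phys. \textbf{221} (2001).
\bibitem{cra} M.~Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. \textbf{78} (2003).
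\bibitem{del} P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971).
\bibitem{dol} V.~Dolgushev, \emph{A formality theorem for Hochschild chains}, Adv. Math. \textbf{200} (2006); arXiv:math/0402248.
\bibitem{d-t-t} V.~Dolgushev, D.~Tamarkin, B.~Tsygan, \emph{The homotopy Gerstenhaber algebra of Hochschild cochains of a regular algebra is formal}, J. Noncommut. Geom. \textbf{1} (2007); arXiv:math/0605141.
\bibitem{d-w} V.~Dolgushev, T.~Willwacher, \emph{Operadic twisting -- with an application to Deligne's conjecture}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1207.2180.
\bibitem{g-v} M.~Gerstenhaber, A.~Voronov, \emph{Homotopy G-algebras and moduli space operad}, Int. Math. Res. Not. (1995).
\bibitem{g-m-s} M.~Gualtieri, M.~Matviichuk, G.~Scott, \emph{Deformation of Dirac structures via $L_\infty$ algebras}, Int. Math. Res. Not. (2020).
\bibitem{haw1} E.~Hawkins, \emph{Noncommutative rigidity}, Comm. Math. Phys. \textbf{246} (2004); arXiv:math/0211203.
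\bibitem{haw2} E.~Hawkins, \emph{The structure of noncommutative deformations}, J. Differential Geom. \textbf{77} (2007); arXiv:math/0504232.
\bibitem{kon} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. \textbf{66} (2003).
\bibitem{l-v} J.-L. Loday, B.~Vallette, \emph{Algebraic Operads}, Springer, 2012.
\bibitem{mel} V.~Melani, \emph{Poisson bivectors and Poisson brackets on affine derived stacks}, Adv. Math. \textbf{288} (2016); arXiv:1409.1863.
\bibitem{roy} D.~Roytenberg, \emph{Quasi-Lie bialgebroids and twisted Poisson manifolds}, Lett. Math. Phys. \textbf{61} (2002).
\bibitem{t-w} V.~Turchin, T.~Willwacher, \emph{Relative (non-)formality of the little cubes operads and the algebraic Cerf lemma}, Amer. J. Math. \textbf{140} (2018).
\bibitem{wil} T.~Willwacher, \emph{The homotopy braces formality morphism}, Duke Math. J. \textbf{165} (2016); arXiv:1109.3520.
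\end{thebibliography}

\end{document}
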